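\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\vv}{\mathbf v}
\newcommand{\ee}{\mathsf e}

\title{What can be identified in a conservative fragmentation chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a self-similar conservative fragmentation chain whose fragments are frozen when their size falls below $\varepsilon$. Only the unlabelled list of frozen sizes is recorded. Hoffmann and Krell showed how to estimate from these data the L\'evy measure $\pi$ of a randomly tagged fragment. We prove that nothing else can be estimated. Suppose that blocks break into a fixed number of pieces according to a Lipschitz density bounded away from zero. As $\varepsilon\to0$, two dislocation measures then give singular laws if their L\'evy measures differ, and mutually contiguous laws if they coincide. No spectral condition is needed. With three or more pieces, even the mean size of the largest piece has no consistent estimator. In that case we also show that the data are contiguous to an independent sample, conditioned on its total mass, if and only if the characteristic equation of the chain has no root with real part in $[1/2,1)$.

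\medskip\noindent
\emph{Keywords:} contiguity; dislocation measure; fragmentation chains; identifiability; Poisson approximation.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A fragmentation chain describes a block that breaks at random into pieces, each of which goes on breaking in the same way; see Bertoin \cite{Ber}. The relative sizes of the pieces are drawn from the dislocation measure $\nu$. In the model of mineral crushing of Bertoin and Mart\'inez \cite{BM}, a piece leaves the crusher once it is smaller than a mesh size $\varepsilon$, and one sees only the resulting heap. Hoffmann and Krell \cite{HK} asked what this heap reveals about $\nu$ as $\varepsilon\to0$.

The empirical distribution of the sizes converges \cite{BM,HKK}, and its limit is a function of the L\'evy measure $\pi$ of a randomly tagged fragment. Hoffmann and Krell bounded the rate of convergence and built estimators of $\pi$. They also noted that $\pi$ does not in general determine $\nu$ outside the binary case. This leaves open whether some other statistic can reach the rest of $\nu$. One might expect so: the sizes are dependent, their joint law involves all of $\nu$, and every broken block survives as an exact partial sum of the data. The lower bound of \cite{HK} cannot settle the matter, since it is obtained by revealing the genealogy, which identifies $\nu$.

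Other work describes the fluctuations of linear statistics. Rubenthaler \cite{Rub} proved a central limit theorem for the empirical measure. Janson and Neininger \cite{JN}, following Dean and Majumdar \cite{DM}, showed that the number of fragments undergoes a phase transition governed by the roots of a characteristic equation. Iksanov, Kolesko and Meiners \cite{IKM} obtained such expansions for general branching processes. These theorems concern finitely many statistics at a time, so they do not bound the information in the whole sample. In related models, the fragmentation kernel has been recovered from the limiting size profile \cite{DET}, or from data assumed to be an independent sample of that profile \cite{HPRT}. We know of no earlier contiguity result for the law of the full list of sizes.

\subsection{Organization and results of the paper}

Section~\ref{s:model} sets up the model, and Section~\ref{s:main} states the results. Theorem~\ref{t:main} is a dichotomy: two dislocation measures can be told apart with vanishing error if their L\'evy measures differ, and otherwise their laws are mutually contiguous. Hence every consistently estimable parameter is a function of $\pi$ (Corollary~\ref{c:est}). Theorem~\ref{t:iid} determines when the heap is contiguous to an independent sample with the same total mass. Section~\ref{s:disc} discusses the assumptions and the method. The proofs are in Section~\ref{s:proofs}.

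\section{Statistical model}\label{s:model}

\subsection{Fragmentation chains}

For an integer $b\ge2$, let $\cS=\{s\in(0,1)^b: s_1+\dots+s_b=1\}$, with the measure $ds=ds_1\cdots ds_{b-1}$. The following assumption is in force throughout.

\begin{assumption}\label{a:A}
There are $b\ge2$ and a symmetric probability density $\rho$ on $\cS$, Lipschitz and bounded away from zero, such that $\nu$ is the law of the decreasing rearrangement of a vector with density $\rho$.
\end{assumption}

We start from one block of size $1$. A fragment of size $x$ breaks into pieces of sizes $xs_1,\dots,xs_b$, where $s$ is drawn from $\rho$, independently for each fragment. The index of self-similarity affects only the times of the splits and plays no role here.

Let $\rho_1$ be the density of $s_1$. It is Lipschitz, and $\rho_1(t)\asymp(1-t)^{b-2}$. If $b\ge3$, the density $\rho_2$ of $(s_1,s_2)$ is bounded and Lipschitz on the triangle $t+t'<1$; we extend it by zero.

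\subsection{Observation scheme}

A fragment is frozen as soon as its size is smaller than $\varepsilon$. We observe the multiset $X_\varepsilon$ of the frozen sizes, divided by $\varepsilon$. The sizes are exact, but they carry no genealogical labels. We write $\P_{\nu,\varepsilon}$ for the law of $X_\varepsilon$.

Two sequences of laws $P_n$ and $Q_n$ are \emph{mutually contiguous}, written $P_n\bowtie Q_n$, if $P_n(\mathcal E_n)\to0$ is equivalent to $Q_n(\mathcal E_n)\to0$ for every sequence of events. They are \emph{asymptotically singular} if their total variation distance tends to $1$. Limits in $\varepsilon$ are taken along arbitrary sequences.

\subsection{The tagged fragment}

Follow the fragment that contains a uniformly chosen point of the initial block. The negative logarithm of its size performs a random walk whose step distribution $\pi$ has density
\[
\pi(x)=b\,e^{-2x}\rho_1(e^{-x}),\qquad x>0.
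\]
Since $b=\int e^x\pi(x)\,dx$, knowing $\pi$ is the same as knowing $b$ and $\rho_1$. Let $m_1$ be the mean of $\pi$. The limiting profile of $\varepsilon^{-1}$ units of crushed mass is $\varepsilon^{-1}\mu$, where
\begin{equation}\label{e:mu}
\mu(a)=\frac{b}{m_1a^2}\int_0^a t\rho_1(t)\,dt,\qquad 0<a<1.
\end{equation}
This function is bounded above and below, and $\int a\mu(a)\,da=1$. It determines $\pi$, because $\mu(1-)=1/m_1$. Finally, set
\[
\phi(z)=b\int_0^1t^z\rho_1(t)\,dt,\qquad
\cZ=\{z\in\mathbb C:\ \phi(z)=1,\ \tfrac12\le\operatorname{Re}z<1\}.
\]

\section{Main results}\label{s:main}

\subsection{Identifiability}

\begin{theorem}\label{t:main}
Let $\nu$ and $\nu'$ satisfy Assumption~\ref{a:A}, with L\'evy measures $\pi$ and $\pi'$. As $\varepsilon\to0$:
\begin{itemize}
\item if $\pi\ne\pi'$, then $\P_{\nu,\varepsilon}$ and $\P_{\nu',\varepsilon}$ are asymptotically singular;
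\item if $\pi=\pi'$, then $\P_{\nu,\varepsilon}\bowtie\P_{\nu',\varepsilon}$.
\end{itemize}
\end{theorem}

The first assertion follows from the known law of large numbers. The second is the new one. It says that when $\pi=\pi'$, every test of $\nu$ against $\nu'$ whose level tends to zero has power tending to zero. The same then holds for any noisy or incomplete measurement of $X_\varepsilon$.

\begin{corollary}\label{c:est}
Let $\Psi(\nu)$ be a parameter with values in a metric space. If some estimator based on $X_\varepsilon$ converges in probability to $\Psi(\nu)$ for every $\nu$ satisfying Assumption~\ref{a:A}, then $\Psi(\nu)$ is a function of $\pi$.

If $b\ge3$, every such $\nu$ shares its L\'evy measure with an infinite-dimensional family of others, on which the mean size of the largest piece, $\int\max_is_i\,\rho(s)\,ds$, is not constant. This mean therefore has no consistent estimator.
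\end{corollary}

\subsection{Comparison with an independent sample}

Let $\bar\mu=\mu/\int\mu$. The number of frozen fragments is always congruent to $1$ modulo $b-1$, and we build this into the comparison. For $y>0$, choose $k\equiv1\pmod{b-1}$ with probability proportional to the convolution power $\bar\mu^{*k}(y)$. Then draw $k$ independent variables with density $\bar\mu$, conditioned to have sum $y$. Let $\Q_y$ be the law of the resulting multiset. It depends on $\nu$ only through $\pi$.

\begin{theorem}\label{t:iid}
Let $\nu$ satisfy Assumption~\ref{a:A} with $b\ge3$. If $\cZ$ is empty, then $\P_{\nu,\varepsilon}\bowtie\Q_{1/\varepsilon}$. Otherwise these laws are asymptotically singular.
\end{theorem}

\section{Discussion}\label{s:disc}

\subsection{Concerning Theorem \ref{t:main}}

Some regularity of the joint law of the pieces is necessary. Consider the doubly stochastic matrix
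\[
\begin{pmatrix} t&t&1-2t\\ p&q&1-p-q\\ 1-t-p&1-t-q&2t+p+q-1\end{pmatrix},
\]
where $(t,p,q)$ has a smooth density supported near $(\frac13,\frac13,\frac13)$. Let a block split, with probability $1/2$, according to the uniform law on $\cS$. Otherwise let it split according to a random row (first model) or a random column (second model). The two models have the same $\pi$, and the second satisfies Assumption~\ref{a:A}. The heap contains two equal sizes with probability tending to one in the first model, and with probability zero in the second. Thus the heap can carry information beyond $\pi$, and no argument based on $\pi$ alone can prove Theorem~\ref{t:main}.

We have not tried to find the weakest regularity assumption. Splits into infinitely many pieces are not covered.

\subsection{Concerning Theorem \ref{t:iid}}

When $\cZ$ is empty, every property that holds with probability tending to one for the conditioned independent sample holds for the heap, and conversely. This includes consistency and rates in probability, at a fixed $\nu$, for arbitrary nonlinear estimators. Limiting variances may differ.

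For uniform $\rho$ we have $\phi(z)=b!/((z+1)\cdots(z+b-1))$. This is the characteristic function of $b$-ary search trees, for which $\cZ$ is empty exactly when $b\le26$; see \cite{CH,JN}. Theorem~\ref{t:iid} shows that the transition of \cite{DM,JN} is also a transition for the law of the whole sample. Theorem~\ref{t:main} holds on both sides of it and in the critical case.

We do not prove Theorem~\ref{t:iid} for $b=2$. The kernel \eqref{e:kappa} below is then singular, and our argument does not apply.

\subsection{The method}

Put $n=1/\varepsilon$. Small chips broken off large blocks hide an independent Poisson sample of size $n^{1-\gamma}$ inside the heap (Lemma~\ref{l:res}). This sample makes every bounded statistic smooth. We can then replace the frozen children of each block by a Poisson process with the same mean, and cancel the second-order error by a random change of intensity (Proposition~\ref{p:pois}). That change is removed by slightly tilting the last splits (Proposition~\ref{p:shift}). What remains is a Poisson process with random intensity. Up to order $\sqrt n$, this intensity is a function of a finite-dimensional martingale, which is treated directly (Lemma~\ref{l:slow}).

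Several tools are borrowed: Lindeberg's replacement method, the Fock space identity of Last and Penrose \cite{LP}, the splitting of densities by auxiliary marks \cite{Num,ES}, and expansions in the roots of $\phi=1$ as in \cite{JN,IKM}. The idea that forgetting labels leaves only a bounded amount of information about dependence appears, for simpler models, in the broken sample problem \cite{BH} and in the work of Han and Niles-Weed on permutation mixtures \cite{HNW}.

\section{Proofs}\label{s:proofs}

We rescale so that the threshold is $1$ and the initial mass is $n=1/\varepsilon$. Other initial masses will also be used. Fragments of mass at least $1$ are called \emph{nodes}, and frozen fragments are called \emph{leaves}. Node $u$ has mass $x_u$ and split $s_u\in\cS$; children are not ranked. Sums over $u$ run over all nodes, and $\varnothing$ is the root.

A \emph{configuration} $\xi$ is a finite counting measure on $(0,1)$, with $\#\xi$ points and mass $|\xi|=\int a\,\xi(da)$. The leaves form a configuration $\Xi$, whose law for initial mass $y$ is $\T_y$. Convolution of laws means independent superposition. The variables $\ee,\ee'$ are standard exponential and $Z,Z_0,Z_1,Z_2$ are standard Gaussian, all independent of each other and of the splits. Constants in $\lesssim$ and $\asymp$ may depend on the splitting densities. Norms and scalar products of functions refer to Lebesgue measure.

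\subsection{Preliminaries: contiguity and Poisson calculus}

We write $P_n\approx Q_n$ if the total variation distance tends to zero. Applied to random variables, $\approx$ and $\bowtie$ refer to their laws. The symbol $\Po(m)$ denotes a Poisson process on $(0,1)$ with intensity function $m$, or its law. If $m$ is random, the process is conditionally Poisson and conditionally independent of everything else. Intensities will be nonnegative with probability tending to one, and their definition on the remaining event is irrelevant. We write $\Po_j(m)$ for $\Po(m)$ conditioned on a number of points congruent to $j$ modulo $b-1$.

We use three standard facts.
\begin{itemize}
\item[(C1)] The relation $\bowtie$ is transitive and is implied by $\approx$. It is preserved by applying a Markov kernel to both sides, and by conditioning on an event whose probabilities are bounded away from zero. It holds if both Kullback--Leibler divergences are bounded.
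\item[(C2)] Let $Y_n$ be a random parameter. Suppose that for every $\eta>0$ there are sets $\mathcal A_n$ with $\liminf\P(Y_n\in\mathcal A_n)\ge1-\eta$, such that $P_{n,y_n}\bowtie Q_{n,y_n}$ for all choices $y_n\in\mathcal A_n$. Then the two joint laws of parameter and observation are mutually contiguous.
\item[(C3)] $\Po(m)\bowtie\Po(m')$ if $\int(m-m')^2/\min(m,m')$ is bounded. Two real Gaussian laws are mutually contiguous if their variances are comparable and their means differ by a bounded number of standard deviations.
\end{itemize}

For a function $F$ of configurations, let $D_aF(\xi)=F(\xi+\delta_a)-F(\xi)$, and let $D^k$ denote the iterated operator. If the points of $\zeta$ are ordered and $\zeta_{<a}$ consists of those before $a$, then
\begin{equation}\label{e:newton}
F(\xi+\zeta)=F(\xi)+\sum_{a\in\zeta}D_aF(\xi+\zeta_{<a}).
\end{equation}
Fix a measurable $F$ with $|F|\le1$, and set $\Phi_m(\xi)=\E F(\xi+\Po(m))$ for bounded $m$. The identity of \cite[Theorem 1.1]{LP} reads
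\[
\E F(\xi+\Po(m))^2=\sum_{k\ge0}\frac1{k!}\int\big(D^k_{a_1,\dots,a_k}\Phi_m(\xi)\big)^2\prod_{i\le k}m(a_i)\,da_i .
\]
Consequently, for every $\xi$,
\begin{equation}\label{e:fock}
\|D^k\Phi_m(\xi)\|_2\le\sqrt{k!}\,(\inf m)^{-k/2}.
\end{equation}
Differentiating the series that defines $\Phi_m$ gives, for bounded $q$,
\begin{equation}\label{e:deriv}
\partial_t\Phi_{m+tq}(\xi)=\langle q,D\Phi_{m+tq}(\xi)\rangle .
\end{equation}

\subsection{Renewal estimates}

\begin{lemma}\label{l:ren}
The set $\cZ$ is finite. For initial mass $y$, the mean number of nodes other than the root with mass in $dx$ is $x^{-1}\Upsilon(y/x)\,dx$, $1\le x<y$, where
\[
\Upsilon(r)=\frac r{m_1}+\sum_{z\in\cZ}r^zp_z(\log r)+O(r^{\sigma_0}),\qquad r\ge1.
\]
Here $0<\sigma_0<1/2$, and $p_z$ is a polynomial of degree less than the multiplicity of the root $z$.
\end{lemma}

\begin{proof}
A fragment of mass $x$ contains the tagged point with probability $x/y$. This gives the formula with $\Upsilon(r)=r\sum_{k\ge1}\pi^{*k}(\log r)$. The term $k=1$ is bounded. The sum of the others has Mellin transform $\int_1^\infty r^{-z-1}(\cdots)\,dr=\phi(z)^2/(1-\phi(z))$ for $\operatorname{Re}z>1$.

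The function $\phi$ is analytic for $\operatorname{Re}z>-1$. Integration by parts gives $\phi(z)=O(1/|z|)$ for $\operatorname{Re}z\ge0$. So $\phi=1$ has finitely many roots in this half-plane. The only one with $\operatorname{Re}z\ge1$ is $z=1$, and $\phi'(1)=-m_1$. Choose $\sigma_0$ so that no root has real part in $[\sigma_0,1/2)$. The transform is $O(|z|^{-2})$ at infinity, so we may invert it and move the contour to $\operatorname{Re}z=\sigma_0$. The residues give the expansion.
\end{proof}

Fix $\sigma\in(1/2,1)$ larger than the real parts of the elements of $\cZ$, and set
\[
\gamma=\min\{1/30,(1-\sigma)/2\},\qquad R=n^{1-\gamma}.
\]
These choices depend only on $\pi$. Lemma~\ref{l:ren} gives $|\Upsilon(r)-r/m_1|\lesssim r^\sigma$. It also shows that $\E\sum_ux_u^p$ is $O(y)$ for $p<1$, $O(y\log2y)$ for $p=1$, and $O(y^p)$ for $p>1$.

\begin{lemma}\label{l:lln}
Let $\varphi$ be a bounded measurable map from $[1,\infty)\times\cS$ to a separable Hilbert space, and let $I(\varphi)=m_1^{-1}\int_1^\infty\int\varphi(x,s)\rho(s)\,ds\,x^{-2}dx$. For initial mass $y\ge1$,
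\[
\E\Big\|\sum_u\varphi(x_u,s_u)-yI(\varphi)\Big\|^2\lesssim y^{2\sigma}\sup\|\varphi\|^2 .
\]
If $\varphi$ depends only on $x$, this remains true when the splitting density depends on the mass, provided that it is symmetric with marginal $\rho_1$.
\end{lemma}

\begin{proof}
Assume $\sup\|\varphi\|\le1$. Let $r(y)$ be the mean of the sum minus $yI(\varphi)$, so that $r(y)=-yI(\varphi)$ for $y<1$. For $y\ge1$,
\[
\|r(y)\|\lesssim1+\int_1^y(y/x)^\sigma\frac{dx}x+y\int_y^\infty\frac{dx}{x^2}\lesssim y^\sigma.
\]
The variables $\Delta_u=\varphi(x_u,s_u)+\sum_ir(x_us_{u,i})-r(x_u)$ are centred given everything outside the descendants of $u$ and the split $s_u$. Hence they are orthogonal. By telescoping and conservation of mass,
\[
\sum_u\varphi(x_u,s_u)-yI(\varphi)=r(y)+\sum_u\Delta_u .
\]
Finally $\E\sum_u\|\Delta_u\|^2\lesssim\E\sum_ux_u^{2\sigma}\lesssim y^{2\sigma}$. If $\varphi$ depends only on $x$, the argument uses only $\rho_1$.
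\end{proof}

The leaf children of a node of mass $x$ have mean density
\begin{equation}\label{e:lambda}
\lambda_x(a)=\frac bx\rho_1\Big(\frac ax\Big)\asymp\frac1x\Big(1-\frac ax\Big)^{b-2},\qquad0<a<1.
\end{equation}
Let $h=\sum_u\lambda_{x_u}$. For initial mass $y\ge1$, its expectation $\mu_y$ is the mean density of $\Xi$, and $\mu_y\lesssim y$. The function \eqref{e:mu} equals $m_1^{-1}\int_1^\infty\lambda_x\,x^{-2}dx$.

The set $\cZ$ contains no real number, since $\phi$ decreases on the real axis. Let $\vv(x)\in\R^d$ list the real and imaginary parts of $x^z\log^jx$, where $z\in\cZ$, $\operatorname{Im}z>0$, and $j$ is less than the multiplicity of $z$. Thus $d=0$ if $\cZ$ is empty. Differentiating $x^z\phi(z)$ in $z$ gives $\E\sum_i\vv(xs_i)=\vv(x)$. Moreover $\vv(xx')=A(x)\vv(x')$ for a continuous multiplicative group of matrices $A(x)$. Put $M=\int\vv\,d\Xi$.

\begin{lemma}\label{l:h}
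There is a linear map $B:\R^d\to L^\infty(0,1)$, depending only on $\pi$, such that for initial mass $y\ge1$,
\[
\E\|h-y\mu-BM\|_2^2\lesssim y,\qquad \E|M|^2\lesssim y^{2\sigma}.
\]
\end{lemma}

\begin{proof}
Insert Lemma~\ref{l:ren} in $\mu_y=\lambda_y+\int_1^yx^{-1}\Upsilon(y/x)\lambda_x\,dx$. Extend the integrals of the main terms to $[1,\infty)$. Since $\lambda_x\lesssim1/x$, this gives $\mu_y=y\mu+B\vv(y)+O(y^{\sigma_0})$, uniformly on $(0,1)$, for a suitable $B$.

Set $r(y)=\mu_y1_{y\ge1}-y\mu-B\vv(y)$, which is bounded for $y<1$. As in Lemma~\ref{l:lln}, $h-y\mu-BM$ is the sum of $r(y)$ and of the orthogonal terms $\lambda_{x_u}+\sum_ir(x_us_{u,i})-r(x_u)$. These are $O(x_u^{\sigma_0})$, and $2\sigma_0<1$. The second bound follows in the same way from
\begin{equation}\label{e:M}
M=\vv(y)+\sum_uA(x_u)\Big(\sum_i\vv(s_{u,i})-\vv(1)\Big).\qedhere
\end{equation}
\end{proof}

\emph{From now on $b\ge3$}, unless stated otherwise. A node with mass in $[2^j,2^{j+1})$ has at most one child in that range. The nodes in this range therefore form disjoint paths, which we call \emph{chains}. There are at most $y2^{-j}$ of them below a fragment of mass $y$. Their lengths have uniformly geometric tails, because $\P(\max_is_i<1/2)>0$.

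\subsection{The slow modes}

\begin{lemma}\label{l:slow}
Let $\rho$ and $\rho'$ have the same L\'evy measure, and let $Z$ be standard Gaussian in $\R^d$. As the initial mass $y$ tends to infinity, the laws of $M+\sqrt y\,Z$ under $\rho$ and $\rho'$ are mutually contiguous. If $d\ge1$, then $\sup_w\P(|M-w|\le c\sqrt y)\to0$ for every fixed $c$.
\end{lemma}

\begin{proof}
Assume $d\ge1$.

\emph{Step 1: Covariances.} The covariance matrix $\Gamma$ of $\sum_i\vv(s_i)$ is positive definite. Indeed, suppose that $f$ is a linear combination of the coordinates of $\vv$ and that $\sum_if(s_i)$ is constant on $\cS$. Then $f'(s_1)=f'(s_2)$ whenever $s_1+s_2<1$. So $f$ is affine, which forces all coefficients to vanish.

Let $\varphi(x)=A(x)\Gamma A(x)^\top1_{[1,2)}(x)$ and $\bar\Gamma=I(\varphi)$. Set $y_k=y2^{-k}$, $A_k=A(2^k)$ and
\[
V_k=y\,\mathrm{Id}+\sum_{0\le j<k}y_jA_j\bar\Gamma A_j^\top .
\]
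The last term of this sum (or $y\,\mathrm{Id}$ if $k=0$) shows that $V_k\gtrsim y_kA_kA_k^\top$. The matrices $V'_k$ built from $\rho'$ satisfy $V_k'\asymp V_k$.

\emph{Step 2: Gaussian approximation.} Fix a large $K$ and choose $k_*$ with $K\le y_{k_*}<2K$. Let $\mathcal T$ consist of the splits of the nodes of mass at least $2^{k_*}$. Let $M_k$ be the sum of $\vv$ over the masses of the first fragments smaller than $2^k$, so that $M_0=M$. Suppose that $\mathcal T$ is generated with either $\rho$ or $\rho'$, and the other splits with $\rho$. We claim that
\begin{equation}\label{e:slow}
d_{\rm TV}\big((\mathcal T,M+\sqrt y\,Z),\ (\mathcal T,M_{k_*}+V_{k_*}^{1/2}Z)\big)\lesssim K^{\sigma-1}.
\end{equation}

Let $k<k_*$, and condition on the splits of the nodes of mass at least $2^{k+1}$. As in \eqref{e:M}, $A_k^{-1}(M_k-M_{k+1})$ is a sum of at most $y_k$ independent centred vectors, one for each chain. Their third moments are uniformly bounded. The covariance $C_k$ of the sum is the conditional mean of $\sum_u\varphi(2^{-k}x_u)$. Lemma~\ref{l:lln}, applied with threshold $2^k$, gives $\E\|C_k-y_k\bar\Gamma\|\lesssim y_k^\sigma$.

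For $|F|\le1$, the map $w\mapsto\E_ZF(\mathcal T,M_{k+1}+A_kw+V_k^{1/2}Z)$ has derivatives of order $j\le3$ bounded by $O(y_k^{-j/2})$, by Step 1. Replacing the chain vectors one at a time by Gaussian vectors with the same covariances therefore costs $O(y_k^{-1/2})$. Replacing $C_k$ by $y_k\bar\Gamma$ then costs $O(y_k^{\sigma-1})$ on average. We have passed from $M_k+V_k^{1/2}Z$ to $M_{k+1}+V_{k+1}^{1/2}Z$. Summing the geometric series over $k<k_*$ proves \eqref{e:slow}.

\emph{Step 3: Conclusion.} Let $\mathcal E_y\subset\R^d$ be sets whose probability under $\rho$ tends to zero. For fixed $K$, the number of nodes in $\mathcal T$ is tight under both densities, and $\rho'/\rho$ is bounded above and below. So the probability still tends to zero if $\mathcal T$ is generated with $\rho'$. By \eqref{e:slow},
\[
\limsup_y\E'\big[\mathcal N(M_{k_*},V_{k_*})(\mathcal E_y)\big]\lesssim K^{\sigma-1},
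\]
where $\E'$ averages over $\mathcal T$ generated with $\rho'$. Since $V_k'\asymp V_k$, H\"older's inequality gives $\mathcal N(w,V_k')(\mathcal E)\le C\,\mathcal N(w,V_k)(\mathcal E)^{c_0}$, with $C$ and $c_0\in(0,1)$ independent of $w,k,y,\mathcal E$. Now apply Jensen's inequality, and \eqref{e:slow} for $\rho'$. The upper limit of the probability of $\mathcal E_y$ under $\rho'$ is $O(K^{c_0(\sigma-1)})$. Let $K\to\infty$, and then exchange $\rho$ and $\rho'$.

For the last assertion, $A_j$ has an eigenvalue of modulus at least $2^{j/2}$. Hence $\operatorname{tr}V_{k_*}\gtrsim k_*y$, and $k_*\to\infty$. By \eqref{e:slow}, $M+\sqrt y\,Z$ lies in any given ball of radius $O(\sqrt y)$ with probability $O(K^{\sigma-1})+o(1)$. Let $K\to\infty$ again.
\end{proof}

\subsection{A Poisson sample inside the heap}

Suppose that the initial mass has a density $w$ on $[1,\infty)$. The tree is determined by its ordered shape and the masses of its leaves. With respect to counting measure and Lebesgue measure, these have density
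\begin{equation}\label{e:dens}
w(x_\varnothing)\prod_u1_{\{x_u\ge1\}}\,x_u^{1-b}\rho(s_u),
\end{equation}
where $x_u$ is the sum of the leaves below $u$. Indeed, given $x_u$, the first $b-1$ children of $u$ have density $x_u^{1-b}\rho(s_u)$. The linear change of variables from these masses and $x_\varnothing$ to the leaves has determinant $\pm1$.

Let $\B$ be the law of $\Xi$ when the initial mass is $1+n\ee$.

\begin{lemma}\label{l:res}
There are laws $Q_r$, depending on $n$, such that $\B\approx Q_r*\Po_0(r)$ uniformly over constant intensities $r\in[R/2,2R]$.
\end{lemma}

\begin{proof}
\emph{Step 1: Pruning.} Put $L=n^{\gamma/(2b)}$. An \emph{anchor} is a node of mass at least $L$ all of whose children have mass less than $L$. Anchors have disjoint subtrees and masses in $[L,bL)$. A \emph{chip} is a node that is a first child, whose first $b-1$ children are leaves, and whose last child is an anchor.

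Prune each chip by deleting its $b-1$ leaves and putting its anchor in its place. This changes no anchor and leaves no chip. Call the anchors that are first children in the pruned tree its \emph{slots}. The original tree corresponds bijectively to the pruned tree together with a state $z_j\in\{\emptyset\}\cup(0,1)^{b-1}$ for each slot $j$. The state records the leaves of the deleted chip, if there was one.

Given the pruned tree, \eqref{e:dens} shows that the states have a density proportional to
\[
W_0(z)\prod_uW_u(z)\prod_jW_j(z_j)
\]
with respect to the product of the measures $\delta_\emptyset+\mathrm{Leb}$. Here $W_0=w(x_\varnothing)$, and $W_u=x_u^{1-b}\rho(s_u)$ for each strict ancestor $u$ of a slot. Also $W_j(\emptyset)=1$, while for $z_j\ne\emptyset$, $W_j(z_j)$ is the factor of the chip. The latter is at least $p=cL^{1-b}$ for a constant $c>0$.

\emph{Step 2: Marks.} Let $\underline W_0$ and $\underline W_u$ be the infima over $z$. Let $\underline W_j$ equal $1$ at $\emptyset$ and $p$ elsewhere. Given the tree, mark each factor $W$ independently with probability $1-\underline W/W$. Given the pruned tree and the marks, the density of the states is proportional to the product of the $\underline W$ over unmarked factors and of the $W-\underline W$ over marked ones.

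Call a slot $j$ \emph{free} if $W_0$, $W_j$ and the factors of its ancestors are all unmarked. The states of the free slots are then independent of each other and of the other states. Each is empty with probability $1/(1+p)$, and is otherwise uniform on $(0,1)^{b-1}$.

\emph{Step 3: Counting free slots.} By Lemma~\ref{l:lln} with threshold $L$, there are $\gtrsim x_\varnothing/L$ anchors with probability tending to one. The children of distinct nodes are ordered independently and uniformly. So the number of anchors that are first children in the original tree is also $\gtrsim x_\varnothing/L$. These are empty slots, and their factors $W_j$ are never marked.

There are at most $x_u/L$ slots below $u$. Changing their states thus moves $x_u$ by a relative amount $O(1/L)$ and $s_u$ by $O(1/L)$. So $W_u$ is marked with probability $O(1/L)$. The expected number of slots with a marked ancestor is therefore
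\[
\lesssim L^{-2}\,\E\sum_ux_u\lesssim nL^{-2}\log n=o(n/L).
\]
Similarly, $W_0$ is marked with probability $O(1/L)$. Hence the number $J$ of free slots satisfies $Jp\gtrsim x_\varnothing n^{-\gamma/2}$ with probability tending to one, and $Jp/R\to\infty$ in probability.

\emph{Step 4: Conclusion.} Given the pruned tree, the marks and the other states, $\Xi$ is a fixed configuration plus $(b-1)\beta$ independent uniform points. Here $\beta$ is binomial with parameters $J$ and $p/(1+p)$. Let $k_r=\lfloor r/(b-1)\rfloor$, and define $Q_r$ by replacing $\beta$ with $(\beta-k_r)_+$. The process $\Po_0(r)$ consists of $(b-1)(k_r+O_P(\sqrt R))$ independent uniform points. A binomial law with variance $v$ is within total variation distance $O(|k|/\sqrt v)$ of its translate by $k$. Since $Jp/R\to\infty$, the lemma follows.
\end{proof}

\subsection{Integrating out a few positions}

Until the end of Section~\ref{s:core}, the initial mass is $N+\ee$, where $N\asymp n$ is deterministic.

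The bound \eqref{e:fock} is an $L^2$ bound, whereas the leaves satisfy exact linear relations given the masses of their ancestors. The next lemma shows that a few positions can nevertheless be integrated out at a small cost.

We decorate the tree. Each node $u$ receives an independent uniform label $\tau_u\in(0,1)$. It also receives a conditionally independent Poisson process $g_u$ of \emph{ghosts}, with intensity $\lambda_{x_u}$, listed in random order. The \emph{points of} $u$ are its leaf children and its ghosts. The points \emph{below} $u$ are those of $u$ and of its descendants. In this subsection, nodes of mass $x<2$ may split according to any symmetric densities $\rho^{(x)}$ with $\rho/2\le\rho^{(x)}\le2\rho$.

A \emph{selection} is a node $u$ together with an ordered $k$-tuple $S$ of distinct points below $u$. Let $a_S\in(0,1)^k$ be their positions. Let $\omega$ record the ordered shape, the labels, the selection and the positions of all other points, but not $a_S$.

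\begin{lemma}\label{l:surg}
Let $H\ge0$ satisfy $\int H(\omega,a)\,da\le1$ for every $\omega$. Then
\[
\E\sum H(\omega,a_S)\le n^{1+o(1)},
\]
uniformly in $H$ and in the densities $\rho^{(x)}$, where the sum runs over any one of the following families:
\begin{itemize}
\item[(i)] all selections with $k=1$;
\item[(ii)] the selections with $k=2$ and $x_u<2$;
\item[(iii)] the selections with $k=3$ whose first point is a point of $u$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: Two small variables.} Let $\ell$ be the length of the longest chain. For a constant $C_0\ge1$, let
\[
\Lambda=\max_u\exp\Big(C_0\sum_{v\preceq u}(x_v^{-1}+\#g_v)\Big),
\]
where $v$ runs over $u$ and its ancestors. We claim that $\E[\Lambda^p+\ell^p]\le C_pn^2$ for every $p\ge1$.

Bound each maximum by a sum over nodes. Since $x_u\ge1$, the expectation of such a sum is at most the expectation of $x_\varnothing$ times the corresponding sum along the tagged line. The logarithmic steps of this line have uniformly bounded conditional densities. So the number $t_j$ of its nodes with mass in $[2^j,2^{j+1})$ satisfies $\P(t_j>k)\le C^k/k!$, and has all exponential moments bounded uniformly in $j$. Averaging over the ghosts replaces $\#g_v$ in the exponent by $O(1/x_v)$. By convexity,
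\[
\E\exp\Big(c\sum_{j\ge0}2^{-j}t_j\Big)\le\sum_{j\ge0}2^{-j-1}\E e^{2ct_j}\le C_c
\]
for every $c$. Only $O(\log 2x_\varnothing)$ of the $t_j$ are nonzero, and the claim follows by the Cauchy--Schwarz inequality. Thus, for each $\eta>0$, $\P(\Lambda+\ell>n^\eta)$ decays faster than any power of $n$.

\emph{Step 2: Modifying the tree.} The density of the decorated tree is \eqref{e:dens}, with the appropriate splitting densities, multiplied by
\[
\prod_u\frac{e^{-\int\lambda_{x_u}}}{(\#g_u)!}\prod_{a\in g_u}\lambda_{x_u}(a).
\]
Given a selection, replace each leaf of $S$ by a new node without ghosts, having $b$ leaves of arbitrary masses in $(1/2,1)$. Move each ghost of $S$ to an arbitrary position in $(0,1/2)$.

Masses only increase, and by at most $3b$. So the constraints $x_v\ge1$ and $x_\varnothing\ge N$ remain satisfied. The new nodes, the moved ghosts and the factor $w$ change the density by bounded factors. For an ancestor $v$ of a replaced leaf, the ratio of the old factor to the new one is at most $\exp(C(x_v^{-1}+\#g_v))$. This follows from Assumption~\ref{a:A}, since $s_v$ moves by $O(1/x_v)$, and from \eqref{e:lambda}, which gives $\lambda_x\lesssim\lambda_{x'}$ for $x\le x'\le x+3b$. Hence, if $C_0$ is large, the old density is at most $C\Lambda$ times the new one, with $\Lambda$ computed in the new tree.

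The new tree, with its distinguished places, determines $\omega$ and does not depend on $a_S$. Integrate over the new coordinates, whose range has volume bounded below, and integrate $H$ over $a_S$. We obtain
\[
\E\sum H(\omega,a_S)\lesssim\E\big[\Lambda\cdot\#\{\text{modified selections}\}\big].
\]

\emph{Step 3: Counting.} Call an \emph{item} of $v$ either a ghost of $v$ or a child of $v$ of mass less than $b$. Let $i_v$ be their number; then $\E[i_v\mid x_v]\lesssim1/x_v$. A modified selection consists of a node $u$ and $k$ items below it. Counting chains shows that there are at most $2\ell x_u$ nodes below $u$. So there are at most $2\ell(b+\log\Lambda)x_u$ items below $u$.

Up to powers of $\ell$ and $\Lambda$, the counts in the three cases are therefore at most
\[
\sum_ux_u,\qquad\#\{u:x_u<2+2b\},\qquad\sum_ui_ux_u^2 .
\]
Each has expectation $O(n\log n)$ and polynomially bounded moments. Split according to whether $\Lambda+\ell\le n^\eta$, and use Step 1.
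\end{proof}

\subsection{Replacing the leaves by a Poisson process}

\begin{proposition}\label{p:pois}
There are random functions $G^+$ and $G^-$, independent of the tree, with $\E\|G^\pm\|_2^2\lesssim n$ and $\|G^\pm\|_\infty\lesssim n^{11/16}$, such that
\[
\Xi+\Po(m+G^+)\approx\Po(m+h+G^-),
\]
uniformly over bounded deterministic intensities $m\ge3R/4$.
\end{proposition}

\begin{proof}
Let $l_u$ be the configuration of leaf children of $u$. At time $t\in[0,1]$, node $u$ displays $l_u$ if $\tau_u>t$, and $g_u$ otherwise. Let $\xi_t$ be the union of the displayed points. Then $\xi_0=\Xi$, and $\xi_1$ is $\Po(h)$ given the tree.

\emph{Step 1: The derivative in $t$.} Let $\Phi=\Phi_{m'}$ with $m'\ge R/2$ deterministic. Let $\zeta_u$ be the part of $\xi_t$ displayed by the strict descendants of $u$. Let $\xi^u$ be the part displayed by the nodes outside the subtree of $u$. Then
\[
\frac d{dt}\E\Phi(\xi_t)=\E\sum_u\big[\Phi(\xi^u+\zeta_u+g_u)-\Phi(\xi^u+\zeta_u+l_u)\big].
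\]
Order the points by their places in the genealogy. For $\theta=g_u$ or $\theta=l_u$, three applications of \eqref{e:newton} give
\[
\Phi(\xi^u+\zeta_u+\theta)-\Phi(\xi^u+\zeta_u)
=\sum_{a\in\theta}D_a\Phi(\xi^u)+\sum_{a\in\theta}\ \sum_{a'\in\zeta_u+\theta_{<a}}D^2_{a,a'}\Phi(\xi^u)+\text{remainder}.
\]
The remainder is a sum of terms $D^3_{a,a',a''}\Phi$, where $a$ is a point of $u$ and $a',a''$ are below $u$. Each is evaluated at a configuration that omits these three points and is determined by $\omega$. By \eqref{e:fock} and Lemma~\ref{l:surg}(iii), the remainders contribute at most $n^{1+o(1)}R^{-3/2}$ in total.

Given $x_u$, the decorated subtree of $u$ is independent of $\xi^u$. Both $g_u$ and $l_u$ have mean density $\lambda_{x_u}$, so the first-order terms cancel in expectation. For the same reason, a child of mass $y\ge1$ and its descendants display points with mean density $\mu_y$, whatever the value of $t$. The second-order terms thus contribute $\E\sum_u\langle\kappa_{x_u},D^2\Phi(\xi^u)\rangle$, where
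\begin{align}
\kappa_x(a,a')={}&\lambda_x(a)\big(\mu_x-\tfrac12\lambda_x\big)(a')\nonumber\\
&-\frac{b(b-1)}{x^2}\Big[\frac12\rho_2\Big(\frac ax,\frac{a'}x\Big)+\int_1^\infty\rho_2\Big(\frac ax,\frac yx\Big)\mu_y(a')\,dy\Big].\label{e:kappa}
\end{align}
Since $\lambda_x\lesssim1/x$ and $\mu_y\lesssim y$, the kernel $\kappa_x$ is bounded uniformly in $x$.

By \eqref{e:newton}, $\|D^2\Phi(\xi_t)-D^2\Phi(\xi^u)\|_2$ is at most a sum of terms $\|D^3_{a,\cdot,\cdot}\Phi\|_2$, one for each displayed point $a$ below $u$. Lemma~\ref{l:surg}(i) lets us replace $\xi^u$ by $\xi_t$ at a total cost of $n^{1+o(1)}R^{-3/2}$. Now apply Lemma~\ref{l:lln} in $L^2((0,1)^2)$. With $\bar\kappa=m_1^{-1}\int_1^\infty\kappa_x\,x^{-2}dx$, we get
\begin{equation}\label{e:heat}
\frac d{dt}\E\Phi(\xi_t)=N\,\E\langle\bar\kappa,D^2\Phi(\xi_t)\rangle+O\big(n^{1+o(1)}R^{-3/2}+n^\sigma R^{-1}\big).
\end{equation}
The error tends to zero, by the choice of $\gamma$.

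\emph{Step 2: Decomposing the kernel.} The function $\bar\kappa(a,a')$ is bounded and Lipschitz in $a$, uniformly in $a'$. For the first line of \eqref{e:kappa}, this is because $\lambda_x$ has Lipschitz constant $O(x^{-2})$. For the second line, use that
\[
a\mapsto\int_{\max(1,a+y)}^\infty x^{-4}\rho_2(a/x,y/x)\,dx
\]
is Lipschitz with constant $O((1+y)^{-4})$.

Let $(e_k)_{k\ge1}$ be the Haar basis in its usual order, and write $\bar\kappa=\sum_ke_k\otimes c_k$. Then $\|e_k\|_\infty\lesssim k^{1/2}$, and the Lipschitz property gives $\|c_k\|_\infty\lesssim k^{-3/2}$. Set
\[
f_k^\pm=2^{-1/2}\big(k^{-3/4}e_k\pm k^{3/4}c_k\big).
\]
We have $\|f_k^\pm\|_2\lesssim k^{-3/4}$ and $\|f_k^\pm\|_\infty\lesssim1$. For symmetric $\Psi\in L^2((0,1)^2)$ and $J=\lfloor n^{1/8}\rfloor$,
\begin{equation}\label{e:haar}
\langle\bar\kappa,\Psi\rangle=\frac12\sum_{k\le J}\langle f_k^+\otimes f_k^+-f_k^-\otimes f_k^-,\Psi\rangle+O(\|\Psi\|_2/J).
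\end{equation}

\emph{Step 3: Compensation.} For $j,k\le J$, take independent fair signs $\varsigma_{jk}$ and independent uniform labels $\tau_{jk}$. Define
\[
G_t=\sqrt{N/J}\sum_{j,k\le J}\varsigma_{jk}\big(f_k^+1_{\{\tau_{jk}>t\}}+f_k^-1_{\{\tau_{jk}\le t\}}\big).
\]
Let $G^+=G_0$ and $G^-=G_1$. Then $\E\|G_t\|_2^2\lesssim n$ and $\|G_t\|_\infty\lesssim n^{1/2}J^{3/2}\le n^{11/16}=o(R)$.

For fixed $\xi$, the derivative of $\E\Phi_{m+G_t}(\xi)$ is the sum over $(j,k)$ of the expected effect of switching that term from $f_k^+$ to $f_k^-$. Expand to second order by \eqref{e:deriv}, around the intensity with that term removed. The linear terms vanish because $\varsigma_{jk}$ is centred. Then restore the removed term inside $D^2\Phi$. By \eqref{e:fock}, both errors are $O((n/J)^{3/2}k^{-9/4}R^{-3/2})$. Using \eqref{e:haar}, we obtain
\[
\frac d{dt}\E\Phi_{m+G_t}(\xi)=-N\,\E\langle\bar\kappa,D^2\Phi_{m+G_t}(\xi)\rangle+O\big(J^{-1/2}(n/R)^{3/2}+n/(JR)\big).
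\]
This error tends to zero, since $\gamma\le1/30$.

The processes $G_t$ and $\xi_t$ are independent, and the main term above cancels the one in \eqref{e:heat}. Hence the derivative of $\E\Phi_{m+G_t}(\xi_t)$ tends to zero, uniformly in $t$, $F$ and $m$. Integrating over $[0,1]$ proves the proposition.
\end{proof}

\subsection{Removing the added intensity}\label{s:core}

The function $G^+$ has norm of order $\sqrt n$, which is too large to be absorbed by a Poisson process of intensity $R$. It can be absorbed by the tree, provided that it carries no mass.

\begin{proposition}\label{p:shift}
Let $m\ge3R/4$ and $q$ be bounded and deterministic, with $\int aq(a)\,da=0$, $\|q\|_2=O(\sqrt n)$ and $\|q\|_\infty=O(n^{11/16})$. Then
\[
\Xi+\Po(m+q)\bowtie\Xi+\Po(m).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: An operator equation.} For $f\in L^2(0,1)$, let $\bar f(y)=f(y)$ if $y<1$, and $\bar f(y)=\langle\mu_y,f\rangle$ if $y\ge1$. For $x\ge1$, the variable $\Delta_f(x,s)=\sum_i\bar f(xs_i)-\bar f(x)$ is centred under $\rho$. Define a self-adjoint operator $\Sigma$ by
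\[
\langle f',\Sigma f\rangle=\frac1{m_1}\int_1^2\int\Delta_f(x,s)\Delta_{f'}(x,s)\rho(s)\,ds\,\frac{dx}{x^2}.
\]
Expand the product. The terms in which the same leaf child appears twice give multiplication by $m_1^{-1}\int_1^2\lambda_x\,x^{-2}dx$, a function bounded above and below. All other terms give an integral operator with bounded kernel, since $\rho_2$ and $\mu_y$, $y\le2$, are bounded. So $\Sigma$ is a Fredholm operator.

If $\Sigma f=0$, then $\sum_i\bar f(y_i)=\bar f(\sum_iy_i)$ for almost all positive $y_1,\dots,y_b$ with sum in $(1,2)$. Apply $\partial_1(\partial_1-\partial_2)$ in the sense of distributions. This shows that $\bar f$ is affine on $(0,2)$, and the equation then forces it to be linear. Conversely, $f(a)=a$ is in the kernel, by conservation of mass.

Hence $\Sigma f=q$ has a solution with $\|f\|_2\lesssim\|q\|_2$. The form of $\Sigma$ gives $\|f\|_\infty\lesssim\|q\|_\infty+\|f\|_2$.

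\emph{Step 2: Tilting.} Put $\psi(x,s)=N^{-1}\Delta_f(x,s)1_{\{x<2\}}$ and $\delta=n^{-5/16}$. Then $\|\psi\|_\infty\lesssim\delta$ and $\int\psi(x,s)^2\rho(s)\,ds\lesssim1/n$. Under $\P_t$, $0\le t\le1$, let a node of mass $x$ split with density $(1+t\psi(x,s))\rho(s)$. There are $O(n)$ nodes of mass less than $2$ on average. So both Kullback--Leibler divergences between the laws of the tree under $\P_0$ and $\P_1$ are bounded. By (C1), it suffices to show that $\E_t\Phi_{m+(1-t)q}(\Xi)$ has derivative $o(1)$, uniformly in $t$ and $F$.

Write $\Phi=\Phi_{m+(1-t)q}$ and $\psi_u=\frac{\psi}{1+t\psi}(x_u,s_u)$. The derivative is
\begin{equation}\label{e:tilt}
\E_t\sum_u\psi_u\Phi(\Xi)-\E_t\langle q,D\Phi(\Xi)\rangle .
\end{equation}

\emph{Step 3: Expansion.} Let $\Xi^u$ consist of the leaves that are not below $u$. Expand $\Phi(\Xi)$ to first order around $\Xi^u$ by \eqref{e:newton}. The constant term contributes nothing, because $\psi_u$ is conditionally centred. By Lemma~\ref{l:surg}(ii), the remainder contributes at most $\delta n^{1+o(1)}/R$. The linear term contributes $\E_t\sum_u\langle\varphi_t(x_u),D\Phi(\Xi^u)\rangle$, where
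\[
\langle\varphi_t(x),f'\rangle=\int\psi(x,s)\sum_i\bar f'_t(xs_i)\,\rho(s)\,ds,
\]
and $\bar f'_t$ is defined like $\bar f'$, from the mean leaf densities $\mu_y^t$ under $\P_t$.

By the Cauchy--Schwarz inequality, $\|\varphi_0(x)\|_2\lesssim n^{-1/2}$. By the definition of $\Sigma$, $NI(\varphi_0)=\Sigma f=q$. For $1\le y<2$,
\[
\mu_y=\lambda_y+\int_1^y\frac by\rho_1(x/y)\,\mu_x\,dx .
\]
Tilting multiplies the source and the kernel of this Volterra equation by $1+O(\delta)$. Hence $\|\mu_y^t-\mu_y\|_\infty\lesssim\delta$, and $\|\varphi_t(x)-\varphi_0(x)\|_2\lesssim\delta n^{-1/2}$.

By Lemma~\ref{l:surg}(i), replacing $\Xi^u$ by $\Xi$ in the linear term costs at most $n^{1/2+o(1)}/R$. Next, couple $\P_t$ with $\P_0$. The nodes of mass at least $2$ agree. The others form at most $x_\varnothing$ chains, and each split can be coupled with failure probability $O(\delta)$. The two trees thus differ in $O(n\delta)$ nodes on average. With Lemma~\ref{l:lln}, this gives
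\[
\E_t\Big\|\sum_u\varphi_t(x_u)-q\Big\|_2\lesssim n^{\sigma-1/2}+\delta\sqrt n .
\]
By \eqref{e:fock}, the absolute value of \eqref{e:tilt} is therefore at most a constant times
\[
\delta n^{1+o(1)}R^{-1}+n^{1/2+o(1)}R^{-1}+R^{-1/2}\big(n^{\sigma-1/2}+\delta\sqrt n\big),
\]
which tends to zero.
\end{proof}

The part of $G^+$ that carries mass cannot be removed in this way, but it can be read from the total mass. Let $\Theta$ be Gaussian with mean $0$ and variance $n$, independent of the tree. With $y=N+\ee$, define
\[
Y=\Po\big(R+y\mu+B(M+\sqrt y\,Z)\big),\qquad\widehat\Theta_N(\xi)=2(|\xi|-N)-R .
\]

\begin{proposition}\label{p:core}
We have
\[
\big(\Theta,\ \Xi+\Po(R+\Theta)\big)\bowtie\big(\widehat\Theta_N(Y)+\sqrt R\,Z_1,\ Y\big).
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{p:pois} with $m=R+\sqrt n\,Z_0$, conditionally on $Z_0$. By Lemma~\ref{l:h}, the intensity $m+h+G^-$ is at $L^2$ distance $O_P(\sqrt n)$ from that of $Y$. Both are $\gtrsim n$ with probability tending to one. For $Y$, this holds because $M=O_P(n^\sigma)$. For $h$, it holds because $\lambda_x\gtrsim1$ when $x\in[2,3]$, and Lemma~\ref{l:lln} provides $\gtrsim n$ such nodes. By (C2) and (C3), $\Xi+\Po(m+G^+)\bowtie Y$.

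Let $\bar G=2\int aG^+(a)\,da$ and $\Theta_1=\sqrt n\,Z_0+\bar G$. Proposition~\ref{p:shift} applies to $q=G^+-\bar G$. Together with (C2), it gives
\[
X:=\Xi+\Po(R+\Theta_1)\bowtie Y.
\]
Conservation of mass gives $|X|=N+\ee+(R+\Theta_1)/2+O_P(\sqrt R)$, that is, $\widehat\Theta_N(X)=\Theta_1+O_P(\sqrt R)$. Put $\Theta_2=\Theta_1+\sqrt R\,Z_1$. Then
\begin{align*}
\big(\widehat\Theta_N(Y)+\sqrt R\,Z_1,Y\big)&\bowtie\big(\widehat\Theta_N(X)+\sqrt R\,Z_1,X\big)\\
&\bowtie(\Theta_2,X)\bowtie\big(\Theta_2,\Xi+\Po(R+\Theta_2)\big).
\end{align*}
The first relation is (C1). The second is the Gaussian case of (C3), given $(\Theta_1,X)$. The third is the Poisson case, given $(\Theta_1,Z_1)$. Finally, $\Theta_2$ is the sum of $\sqrt n\,Z_0$ and an independent term of order $O_P(\sqrt n)$. So $\Theta_2\bowtie\Theta$, and both are independent of the tree.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

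We first show how to return to a deterministic initial mass.

\begin{lemma}\label{l:fix}
For $y>0$, let $\T_y$ and $\T_y'$ be any laws on configurations of mass $y$. Suppose that both families satisfy
\begin{equation}\label{e:split}
\T_y\bowtie\int\T_{ys_1}*\dots*\T_{ys_b}\,\rho(s)\,ds\qquad\text{as }y\to\infty .
\end{equation}
Let $\B$ and $\B'$ be their mixtures over $y=1+n\ee$. If $\B^{*b}\bowtie\B'^{*b}$, then $\T_n\bowtie\T'_n$.
\end{lemma}

\begin{proof}
Let $s$ have density $\rho$. The vector $(1+n\ee)s/n$ converges in total variation to a law with a positive density on $(0,\infty)^b$. So does a vector of $b$ independent copies of $(1+n\ee)/n$. Hence \eqref{e:split} and (C2) give $\B\bowtie\B^{*b}$. The same holds for $\B'$, so $\B\bowtie\B'$.

The mass is a function of the configuration. Condition on its being less than $n$, and change the law of the mass divided by $n$ to the equivalent density $\rho_1$. We get
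\[
\int\T_{nt}\,\rho_1(t)\,dt\bowtie\int\T'_{nt}\,\rho_1(t)\,dt .
\]
Now apply the kernel that reads $s_i$ from the mass, draws the other $s_j$ given $s_i$, and adds independent configurations with laws $\T_{ns_j}$ or $\T'_{ns_j}$, as prescribed. This lets us replace the factors in \eqref{e:split} by their primed versions one at a time.
\end{proof}

\emph{Step 1: Different L\'evy measures.} Here $b=2$ is allowed. If $\pi\ne\pi'$, then $\langle\mu,f\rangle\ne\langle\mu',f\rangle$ for some bounded $f$. Apply Lemma~\ref{l:lln} to $\varphi(x,s)=\sum_if(xs_i)1_{\{xs_i<1\}}$. It shows that $n^{-1}\int f\,d\Xi$ converges in probability to these two different values under the two laws. So the laws are asymptotically singular.

\emph{Step 2: Equal L\'evy measures, with added points.} If $\pi=\pi'$, then $b=b'$. If $b=2$, then $\rho$ is determined by $\rho_1$ and $\nu=\nu'$. Let $b\ge3$, and use primes for the objects built from $\nu'$.

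The quantities $R$, $\mu$ and $B$ are the same for both models. Lemma~\ref{l:slow} and (C2) give $Y\bowtie Y'$. By Proposition~\ref{p:core},
\[
\big(\Theta,\Xi+\Po(R+\Theta)\big)\bowtie\big(\Theta,\Xi'+\Po(R+\Theta)\big)
\]
for initial mass $N+\ee$ and every $N\asymp n$. Take $N=n\ee'$ and use (C2). Since $n\ee'+\ee\approx1+n\ee$, the same relation holds for $\Xi\sim\B$ and $\Xi'\sim\B'$.

Condition on the total number of points being congruent to $1$ modulo $b-1$. Given $\Theta$ and the tree, this event has probability $1/(b-1)+o(1)$. We obtain
\begin{equation}\label{e:added}
\big(\Theta,\Xi+\Po_0(R+\Theta)\big)\bowtie\big(\Theta,\Xi'+\Po_0(R+\Theta)\big).
\end{equation}

\emph{Step 3: Supplying the added points from a second tree.} Let $\B''$ be either $\B$ or $\B'$, and let $Q_r$ be given by Lemma~\ref{l:res} for $\B''$. Apply to \eqref{e:added} the kernel that adds a configuration with law $Q_{R+\Theta}$ and then forgets $\Theta$. This gives
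\[
\B*\B''\bowtie\B'*\B''.
\]
In a convolution of $b\ge2$ factors, we can therefore replace $\B$ by $\B'$ one factor at a time. Hence $\B^{*b}\bowtie\B'^{*b}$.

Both families of laws satisfy \eqref{e:split}, by the branching property and because $\rho'\asymp\rho$. Lemma~\ref{l:fix} yields $\T_n\bowtie\T_n'$, which completes the proof of Theorem~\ref{t:main}. \qed

\subsection{Proof of Corollary \ref{c:est}}

If $\pi=\pi'$, an estimator that converges to $\Psi(\nu)$ under $\nu$ also converges to $\Psi(\nu)$ under $\nu'$, by contiguity. Hence $\Psi(\nu)=\Psi(\nu')$.

For $b\ge3$, consider the differential operator
\[
\mathcal L=(\partial_1-\partial_2)(\partial_2-\partial_3)(\partial_3-\partial_1),
\]
which is tangent to $\cS$. It annihilates every function of a single coordinate. So if $\chi$ is smooth with compact support in $\cS$, all one-dimensional marginals of $\mathcal L\chi$ vanish. Adding a small multiple of the symmetrization of $\mathcal L\chi$ to $\rho$ preserves both $\pi$ and Assumption~\ref{a:A}. Functions $\chi$ supported in $\{s_1>\dots>s_b\}$ already give an infinite-dimensional family.

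Near a point where $s_1=s_2$ exceeds the other coordinates, $\max_is_i=(s_1+s_2+|s_1-s_2|)/2$. There $\mathcal L\max_is_i=2\delta_0'(s_1-s_2)\ne0$ as a distribution. Thus $\int\max_is_i\,\mathcal L\chi\,ds\ne0$ for some $\chi$. \qed

\subsection{Proof of Theorem \ref{t:iid}}

Let $U(y)=\sum_k\bar\mu^{*k}(y)$, the sum being over $k\ge1$ with $k\equiv1\pmod{b-1}$. The density $\bar\mu$ is bounded, continuous on $(0,1)$ and compactly supported. By the renewal density theorem \cite[Section XI.3]{Fel}, $U(y)$ has a finite positive limit as $y\to\infty$. In its ordered form, $\Q_y$ has density $\prod_{i\le k}\bar\mu(a_i)/U(y)$ on the sequences with sum $y$ and admissible length $k$.

\emph{Step 1: The family $\Q_y$ satisfies \eqref{e:split}.} Concatenate ordered samples from $\Q_{ys_1},\dots,\Q_{ys_b}$, with $s$ drawn from $\rho$, and remember the cuts. Compare this with an ordered sample from $\Q_y$, cut according to a uniformly chosen decomposition $k=k_1+\dots+k_b$ into admissible lengths. There are $c(k)\asymp k^{b-1}$ such decompositions. The likelihood ratio is
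\[
\frac{c(k)\,\rho(s)\,U(y)}{y^{b-1}\prod_iU(ys_i)},
\]
where $ys_i$ is the sum of the $i$th group. Under both laws, $k\asymp y$ with probability tending to one, and $\min_iys_i\to\infty$ in probability. This follows from Chernoff's bound for sums of independent variables with density $\bar\mu$; integrating out one coordinate shows that the conditioning costs at most a polynomial factor. So the ratio is bounded above and below with probability tending to one under both laws.

\emph{Step 2: A Poisson mixture.} Let $\B^\circ$ be the mixture of $\Q_y$ over $y=1+n\ee$, and let $\mathbb D=\Po_1(n\ee\mu)$. We claim that $\B^\circ\bowtie\mathbb D$.

Relative to $\prod_i\bar\mu(a_i)$, the ordered form of $\B^\circ$ has density $n^{-1}e^{-(y-1)/n}/U(y)$, where $y=\sum_ia_i\ge1$. A Poisson variable with an exponential mean is geometric. So, up to $o(1)$ in total variation, $\mathbb D$ has density $(b-1)(1-p_n)p_n^k$, where $1-p_n\asymp1/n$. Under both laws, $k/n$, $y/n$ and their inverses are tight. Hence so are the likelihood ratio and its inverse.

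We also need the relation
\begin{equation}\label{e:res2}
\Po_1(m+m')\approx\Po_1(m)*\Po_0(m')\qquad\text{if }\textstyle\int\min(m,m')\to\infty .
\end{equation}
To see this, condition on the superposition of $\Po(m)$ and $\Po(m')$. The number of points coming from the second process is a sum of independent Bernoulli variables whose variance tends to infinity in probability. It is thus asymptotically uniform modulo $b-1$, which proves \eqref{e:res2}. Since $\mu$ is bounded below, taking $m=n\ee\mu-r$ and $m'=r$ shows that $\mathbb D$ also satisfies the conclusion of Lemma~\ref{l:res}.

\emph{Step 3: The case $\cZ=\emptyset$.} Now $Y=\Po(R+(N+\ee)\mu)$. In Proposition~\ref{p:core}, take $N=n\ee'$. By (C2) and (C3), we may replace $Y$ by $Y^*=\Po(R+N'\mu)$, where $N'=N+\sqrt n\,Z_2$. The pair $(N',Z_2)$ is close in total variation to $(n\ee',Z_2)$, whose coordinates are independent. Moreover,
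\[
\widehat\Theta_N(Y^*)=\widehat\Theta_{N'}(Y^*)+2\sqrt n\,Z_2,\qquad\widehat\Theta_{N'}(Y^*)=O_P(\sqrt n).
\]
Conditionally on $(N',Y^*,Z_1)$, the Gaussian case of (C3) therefore lets us replace $\widehat\Theta_N(Y^*)+\sqrt R\,Z_1$ by an independent $\Theta$. The Poisson case then lets us add $\Theta$ to the intensity. For $\Xi\sim\B$, this gives
\[
\big(\Theta,\Xi+\Po(R+\Theta)\big)\bowtie\big(\Theta,\Po(n\ee'\mu+R+\Theta)\big).
\]
Condition on the number of points being congruent to $1$, and use \eqref{e:res2}. We obtain \eqref{e:added} with $\Xi'\sim\mathbb D$. Step 3 of the proof of Theorem~\ref{t:main} now gives $\B^{*b}\bowtie\mathbb D^{*b}\bowtie(\B^\circ)^{*b}$. By Step 1 and Lemma~\ref{l:fix}, $\T_n\bowtie\Q_n$.

\emph{Step 4: The case $\cZ\ne\emptyset$.} The function $\vv$ is bounded on $(0,1)$. Consider the additive statistic
\[
T(\xi)=\int\vv\,d\xi-|\xi|\int\vv(a)\mu(a)\,da .
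\]
It is $O_P(\sqrt n)$ under $\mathbb D$, hence under $\B^\circ$ by Step 2. It is then $O_P(\sqrt n)$ under each mixture $\int\Q_{ns_i}\,\rho(s)\,ds$, and so under $\Q_n$ by Step 1. Under $\T_n$, the statistic $T$ differs from $M$ by a constant. Lemma~\ref{l:slow} shows that $|T|/\sqrt n\to\infty$ in probability. The two laws are therefore asymptotically singular, and the proof of Theorem~\ref{t:iid} is complete. \qed

\begin{thebibliography}{99}

\bibitem{BH} Bai, Z. and Hsing, T. (2005). The broken sample problem. \emph{Probab. Theory Related Fields} \textbf{131} 528--552.

\bibitem{Ber} Bertoin, J. (2006). \emph{Random Fragmentation and Coagulation Processes}. Cambridge Univ. Press.

\bibitem{BM} Bertoin, J. and Mart\'inez, S. (2005). Fragmentation energy. \emph{Adv. Appl. Probab.} \textbf{37} 553--570.

\bibitem{CH} Chern, H.-H. and Hwang, H.-K. (2001). Phase changes in random $m$-ary search trees and generalized quicksort. \emph{Random Structures Algorithms} \textbf{19} 316--358.

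\bibitem{DM} Dean, D.S. and Majumdar, S.N. (2002). Phase transition in a random fragmentation problem with applications to computer science. \emph{J. Phys. A} \textbf{35} L501--L507.

\bibitem{DET} Doumic, M., Escobedo, M. and Tournus, M. (2018). Estimating the division rate and kernel in the fragmentation equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{35} 1847--1884.

\bibitem{ES} Edwards, R.G. and Sokal, A.D. (1988). Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D} \textbf{38} 2009--2012.

\bibitem{Fel} Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley.

\bibitem{HNW} Han, Y. and Niles-Weed, J. (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.

\bibitem{HKK} Harris, S.C., Knobloch, R. and Kyprianou, A.E. (2010). Strong law of large numbers for fragmentation processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{46} 119--134.

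\bibitem{HPRT} Hoang, V.H., Pham Ngoc, T.M., Rivoirard, V. and Tran, V.C. (2022). Nonparametric estimation of the fragmentation kernel based on a PDE stationary distribution approximation. \emph{Scand. J. Stat.} \textbf{49}. arXiv:1710.09172.

\bibitem{HK} Hoffmann, M. and Krell, N. (2011). Statistical analysis of self-similar conservative fragmentation chains. \emph{Bernoulli} \textbf{17} 395--423.

\bibitem{IKM} Iksanov, A., Kolesko, K. and Meiners, M. (2024). Asymptotic fluctuations in supercritical Crump--Mode--Jagers processes. \emph{Ann. Probab.} \textbf{52}. arXiv:2109.00867.

\bibitem{JN} Janson, S. and Neininger, R. (2008). The size of random fragmentation trees. \emph{Probab. Theory Related Fields} \textbf{142} 399--442.

\bibitem{LP} Last, G. and Penrose, M.D. (2011). Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probab. Theory Related Fields} \textbf{150} 663--690.

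\bibitem{Num} Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{43} 309--318.

\bibitem{Rub} Rubenthaler, S. (2023). A central limit theorem for conservative fragmentation chains. \emph{J. Appl. Probab.} \textbf{60}. arXiv:1907.12405.

\end{thebibliography}

\end{document}
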